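\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\rmax}{\rho_{\max}}

\title{A short proof that adaptive thresholds\\ learn and balance unknown loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider $n$ infinite-server pools fed by a dispatcher that follows a threshold rule and learns the threshold online. Goldsztajn, Borst and van Leeuwaarden proved that, as $n$ grows, the threshold settles and the load becomes balanced whenever the offered load stays between two consecutive threshold values for long enough. We give a short proof of this theorem, with the same settling time and constants. It combines the ordinary law of large numbers for the infinite-server queue with a pigeonhole argument and one drift computation. Relative compactness, limits of the occupancy process and refined strong approximations are not needed. The same proof covers their theorem for Coxian service times, applies to both of their learning schemes, and shows that only $O(\log n)$ server pools lie below the threshold.

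\medskip
\noindent\textit{Key words:} load balancing, adaptive thresholds, infinite-server queues, drift analysis.
\end{abstract}

\section{Introduction}

Consider a dispatcher that must place each incoming task in one of $n$ server pools, where the task starts service at once. Sharing a pool does not delay a task but lowers its quality of service, so all pools should carry about the same number of tasks. If the offered load per pool $\rho$ is known, then this can be achieved by giving priority to the pools that lie below a threshold close to $\rho$. Otherwise the threshold has to be learned while the system operates.

Goldsztajn, Borst and van Leeuwaarden \cite{GBL} analyzed two schemes that move the threshold along the multiples of an integer $\Delta$. The \emph{basic scheme} rounds down the average number of tasks per pool, and the \emph{refined scheme} reacts when too many pools lie below or above a target range. Their main theorem concerns the refined scheme, exponential service times and a time-varying load. If $\rho$ stays strictly between $m\Delta$ and $(m+1)\Delta$, then after an explicit time the threshold equals $m\Delta$ in all large systems, almost no pool has fewer than $m\Delta$ tasks, and the mass above $(m+1)\Delta$ decays exponentially. A second theorem gives similar conclusions for the basic scheme, Coxian service times and a constant load.

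\subsection{Main contributions}

We derive both theorems from one short argument. Once the threshold is known to be at most $m\Delta$, two observations suffice.

The first is deterministic. If tasks only join pools with fewer than $i$ tasks after some time $s$, then no pool ever holds more than $i$ of the tasks that arrived after $s$. Taking $i=m\Delta$ bounds the time until all pools have at least $m\Delta$ tasks, and taking $i=(m+1)\Delta$ gives the exponential decay. In both cases we only need to count the tasks that arrived before and after $s$, and these counts do not depend on the dispatching decisions.

The second concerns the number of tasks that would have to be added to bring every pool to $m\Delta$. While positive, this deficit moves down faster than it moves up, by a constant factor. After hitting zero it therefore remains $O(\log n)$, which is too small to trigger an update.

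The resulting statements are stronger than those in \cite{GBL}. In particular, they show that the refined scheme also settles under Coxian service times, which is left open in \cite[Section 4.3]{GBL}.

\subsection{Related work}

The policy was introduced in \cite{GBLMW}, where a constant load is treated through a fluid limit. The proof in \cite{GBL} constructs all the systems from common Poisson processes, obtains relative compactness of the occupancy processes by the method of \cite{Bramson}, and derives differential equations for the tails of subsequential limits. Small excursions are then controlled by a law of large numbers with error $o(n^{-\gamma})$ for $\gamma<1/2$. The Coxian case requires a second construction and further differential inequalities. This methodology was later adapted to heterogeneous pools in \cite{GBL2}.

None of those steps is used here. What we retain from \cite{GBL} is the use of the total number of tasks to bound the threshold from above: Lemma \ref{lem:regular} follows the ideas of Remark 2 and Proposition 10 of that paper, and is proved in full below.

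Our two observations also have precedents. Foss and Stolyar \cite{FS} study the Join the Idle Queue policy by viewing the tasks that arrive after a given time as an initially empty infinite-server system. Mukherjee, Borst, van Leeuwaarden and Whiting \cite{MBLW} bound a deficit by a birth-death process in their analysis of Join the Shortest Queue with a constant load, and the same effect is classical for the idle servers of an overloaded loss system \cite{Robert}. Bounding a maximum by stopping a Lyapunov function, here an exponential one, is a standard technique; see Kushner \cite{Kushner} and Hajek \cite{Hajek}.

\subsection{Outline of the paper}

Sections \ref{sec:model} and \ref{sec:notation} describe the model and the notation, and Section \ref{sec:results} states the theorems. Section \ref{sec:refined} contains the argument and the proof of the main theorem. Section \ref{sec:coxian} applies the argument to Coxian service times.

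\section{Model description}
\label{sec:model}

The model is that of \cite{GBL}. There are $n$ pools, each with infinitely many servers, and an integer $\Delta\geq1$ is fixed. The threshold $\ell_n$ takes values in $\{0,\Delta,2\Delta,\dots\}$, and $h_n:=\ell_n+\Delta$.

\subsection{Dispatching rule}

An incoming task joins a pool with fewer than $\ell_n$ tasks if there is one. Failing that, it joins a pool with fewer than $h_n$ tasks if there is one, and otherwise any pool. In each case the choice among the eligible pools is uniform.

\subsection{Learning schemes}

Let $\lfloor x\rfloor_\Delta:=\Delta\lfloor x/\Delta\rfloor$. The basic scheme sets $\ell_n=\lfloor N_n/n\rfloor_\Delta$ at all times, where $N_n$ is the total number of tasks.

The refined scheme has a parameter $\alpha_n\in(0,1)$. It changes the threshold only right after dispatching a task, according to the state that this task found on arrival.
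\begin{itemize}
\item The threshold goes down by $\Delta$ if at most $n\alpha_n$ pools had $\ell_n$ or more tasks.
\item The threshold goes up by $\Delta$ if every pool had $\ell_n$ or more tasks and at least $n-1$ pools had $h_n$ or more tasks.
\end{itemize}

\subsection{Traffic scenarios}

Arrivals form a Poisson process of rate $n\lambda(t)$ on $[0,T]$, where $\lambda$ is bounded and measurable. Service times are independent and Coxian with $r$ phases and mean $1/\mu$. That is, a task starts in phase $1$ and completes phase $k$ at rate $\mu_k>0$, after which it enters phase $k+1$ with probability $p_k$ and otherwise leaves. Here $p_r=0$ and $p_k\in(0,1)$ for $k<r$. Exponential service times are the case $r=1$. The offered load is $\rho(t):=\lambda(t)/\mu$.

\section{Notation and assumptions}
\label{sec:notation}

At time $t$, let $X_n(t,j)$ be the number of tasks in pool $j$, let $q_n(t,i)$ be the fraction of pools with at least $i$ tasks, and let $N_n^k(t)$ be the number of tasks in phase $k$. Sample paths are right-continuous, and we often omit $t$. A property holds \emph{eventually} if, with probability one, it holds for all sufficiently large $n$.

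We assume that there are constants $B\in\{1,2,\dots\}$ and $u^k(0)$ such that, almost surely,
\[
\ell_n(0)\leq B\quad\text{and}\quad\max_jX_n(0,j)\leq B\quad\text{for all }n,\qquad \lim_{n\to\infty}\frac{N_n^k(0)}{n}=u^k(0)\quad\text{for all }k.
\]
These conditions follow from those in \cite[Section 3]{GBL}. Whenever the refined scheme is used, we also assume that
\begin{equation}\label{eq:alpha}
\lim_{n\to\infty}\alpha_n=1\quad\text{and}\quad\lim_{n\to\infty}\frac{n(1-\alpha_n)}{\log n}=\infty.
\end{equation}

A task in phase $k$ leaves at rate $\eta_k:=(1-p_k)\mu_k$, and we set $\eta:=\min_k\eta_k>0$. Let $P_{ik}(t)$ be the probability that a task in phase $i$ is in phase $k$ after $t$ units of time. The task is then still present with probability $G_i(t):=\sum_{k=1}^rP_{ik}(t)\leq\e^{-\eta t}$. We define
\begin{gather*}
u^k(t):=\sum_{i=1}^ru^i(0)P_{ik}(t)+\int_0^t\lambda(x)P_{1k}(t-x)\,dx,\\
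u(t):=\sum_{k=1}^ru^k(t),\qquad y(s,t):=\int_s^t\lambda(x)G_1(t-x)\,dx\quad\text{for }s\leq t.
\end{gather*}
These functions are continuous. The identity $G_i(v+w)=\sum_kP_{ik}(v)G_k(w)$ gives
\begin{equation}\label{eq:old}
u(t)-y(s,t)=\sum_{k=1}^ru^k(s)G_k(t-s)\leq u(s)\e^{-\eta(t-s)}.
\end{equation}
In the exponential case, $\eta=\mu$ and $P_{11}(t)=G_1(t)=\e^{-\mu t}$, and \eqref{eq:old} is an equality.

\begin{remark}\label{rem:coupling}
The systems are defined on one probability space, but the dependence between different values of $n$ is arbitrary. Our results thus apply to the construction in \cite{GBL}, although it only specifies the aggregate occupancy and the threshold. Indeed, one may enlarge that probability space and draw the individual tasks and pools of each system from their conditional law given these two processes. The conclusions of the theorems only involve $q_n$ and $\ell_n$, so their probability is unchanged.
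\end{remark}

\section{Main results}
\label{sec:results}

We state the main theorem in Section \ref{sub:refined} and its Coxian counterpart in Section \ref{sub:coxian}. Section \ref{sub:extensions} compares them with the original statements.

\subsection{Refined learning scheme}
\label{sub:refined}

Suppose that service times are exponential. The following notion is taken from \cite{GBL}.

\begin{definition}
Let $m\geq0$ be an integer, and let $\rmin$ and $\rmax$ be the infimum and supremum of $\rho$ over $[a,b]\subset[0,T]$. The load is \emph{$(m,\Delta)$-bounded} on $[a,b]$ if $m\Delta<\rmin\leq\rmax<(m+1)\Delta$ and $b-a>\sigma(a,b,m,\Delta):=\sigma_1+\sigma_2$. Here
\[
\sigma_1:=\frac1\mu\log\max\left\{1,\frac{u(a)-\rmax}{(m+1)\Delta-\rmax}\right\}\quad\text{and}\quad\sigma_2:=\frac1\mu\log\frac{\rmin}{\rmin-m\Delta}.
\]
\end{definition}

\begin{theorem}\label{thm:exp}
Suppose that the refined scheme is used, that the load is $(m,\Delta)$-bounded on $[a,b]$ and that $\sigma(a,b,m,\Delta)<\sigma<b-a$. There is a constant $K$ such that, almost surely,
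\begin{subequations}
\begin{align}
&\ell_n(t)=m\Delta\quad\text{for all }t\in[a+\sigma,b]\text{ and all large }n,\\
&\sup_{t\in[a+\sigma,b]}\sum_{i\leq m\Delta}[1-q_n(t,i)]\leq\frac{K\log n}{n}\quad\text{for all large }n,\label{eq:exp2}\\
&\limsup_{n\to\infty}\sup_{t\in[a+\sigma,b]}\sum_{i>(m+1)\Delta}q_n(t,i)\e^{\mu[t-(a+\sigma)]}\leq u(a+\sigma).
\end{align}
\end{subequations}
The same is true for the basic scheme.
\end{theorem}

\subsubsection{Outline of the proof}

After time $a+\sigma_1$ there are too few tasks to sustain a threshold above $m\Delta$ (Lemma \ref{lem:regular}). Tasks then join pools with fewer than $m\Delta$ tasks for as long as such pools exist. This cannot last much longer than $\sigma_2$, since by then the new tasks alone would not fit (Lemma \ref{lem:count}). Hence the deficit hits zero, and from that moment it is $O(\log n)$ (Lemma \ref{lem:drift}), which freezes the threshold. Finally, the mass above $(m+1)\Delta$ is bounded by the number of remaining tasks that were present at time $a+\sigma$ (Lemma \ref{lem:count} again).

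\subsection{Coxian service times}
\label{sub:coxian}

Suppose now that $\lambda$ is constant and that $r$ is arbitrary.

\begin{theorem}\label{thm:cox}
Assume that $\rho\notin\{0,\Delta,2\Delta,\dots\}$ and that either scheme is used. There are positive constants $\sigma$, $K$ and $c$, independent of $T$, such that if $T\geq\sigma$ then, almost surely,
\begin{subequations}
\begin{align}
&\ell_n(t)=\lfloor\rho\rfloor_\Delta\quad\text{for all }t\in[\sigma,T]\text{ and all large }n,\label{eq:cox1}\\
&\sup_{t\in[\sigma,T]}\sum_{i\leq\lfloor\rho\rfloor_\Delta}[1-q_n(t,i)]\leq\frac{K\log n}{n}\quad\text{for all large }n,\label{eq:cox2}\\
&\limsup_{n\to\infty}\sup_{t\in[\sigma,T]}\sum_{i>\lfloor\rho\rfloor_\Delta+\Delta}q_n(t,i)\e^{\eta(t-\sigma)}\leq c.
\end{align}
\end{subequations}
\end{theorem}

\subsection{Extensions}
\label{sub:extensions}

Theorem \ref{thm:exp} contains \cite[Theorem 2]{GBL}. That result assumes $\alpha_n\to1$ and $\liminf_n n^{\gamma_0}(1-\alpha_n)>0$ for some $\gamma_0\in(0,1/2)$, which implies \eqref{eq:alpha}. In place of \eqref{eq:exp2}, it asserts that each summand is uniformly $o(n^{-\gamma})$ for all $\gamma<1/2$, whereas \eqref{eq:exp2} yields this for all $\gamma<1$. The other two conclusions are the same.

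Theorem \ref{thm:cox} for the basic scheme is \cite[Theorem 3]{GBL}, with a rate added in \eqref{eq:cox2}. For the refined scheme, \eqref{eq:cox1} is the property left open in \cite[Section 4.3]{GBL}.

\section{Refined learning scheme}
\label{sec:refined}

This section proves Theorem \ref{thm:exp}. Sections \ref{sub:lln} and \ref{sub:threshold} hold for any $r$ and for both schemes, so they will also serve for Theorem \ref{thm:cox}.

\subsection{Total number of tasks}
\label{sub:lln}

Let $Y_n(s,t)$ be the number of tasks that arrive in $(s,t]$ and are present at time $t$. The only limit theorem that we need is the classical law of large numbers for the infinite-server queue. We include a proof that is valid for any dependence between the systems.

\begin{lemma}\label{lem:lln}
Fix $s\in[0,T]$. Almost surely, $N_n^k/n\to u^k$ uniformly on $[0,T]$ for each $k$, and $Y_n(s,\cdot)/n\to y(s,\cdot)$ uniformly on $[s,T]$.
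\end{lemma}

\begin{proof}
Regard departed tasks as being in phase $r+1$, and fix $1\leq k\leq r+1$. Let $C_n(t)$ count the tasks in phase $k$ or higher at time $t$, and let $F_i(t)$ be the probability that a task in phase $i$ is in phase $k$ or higher $t$ units of time later. Given the initial state of system $n$, the variable $C_n(t)$ is a sum of independent Bernoulli variables, one per initial task, and an independent Poisson variable. Its conditional mean is
\[
M_n(t)=\sum_{i=1}^rN_n^i(0)F_i(t)+n\int_0^t\lambda(x)F_1(t-x)\,dx\leq n(B+T\sup\lambda).
\]
The second and fourth cumulants of such a sum are at most its mean, so its fourth central moment is at most $M_n(t)+3M_n(t)^2$. Thus $\sum_nn^{-4}\,\mathbb{E}[(C_n(t)-M_n(t))^4]<\infty$, and $[C_n(t)-M_n(t)]/n\to0$ almost surely for each $t$.

It follows that, almost surely, $C_n/n$ converges to the continuous function $\lim_nM_n/n$ at $T$ and at all rational times. The convergence is uniform because each $C_n$ is non-decreasing. Subtracting the counts for $k$ and $k+1$ proves the first claim. The second follows by applying the first to an initially empty system whose arrival rate is set to zero on $[0,s]$.
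\end{proof}

\subsection{Evolution of the threshold}
\label{sub:threshold}

Fix $L\in\{0,\Delta,2\Delta,\dots\}$ and set $H:=L+\Delta$. The \emph{deficit} is
\[
D_n:=\sum_{j=1}^n[L-X_n(j)]^+=n\sum_{i\leq L}[1-q_n(i)].
\]
It decreases by one when a task joins a pool with fewer than $L$ tasks. It increases by one when a task leaves a pool with at most $L$ tasks, and we denote by $R_n$ the total rate of such departures in the current state.

Fix also $\theta\in(0,1)$ and times $0\leq t_0<t_1<t_2\leq b\leq T$, and let
\[
\lambda_*:=\inf_{t\in[t_0,b]}\lambda(t)\quad\text{and}\quad K:=\frac{3}{\log(1/\theta)}.
\]
Throughout Section \ref{sub:threshold} we assume the following conditions, which we later check for each theorem.
\begin{enumerate}
\item[(A)] $\lambda_*>0$, and $u(t)<H$ for all $t\in[t_0,b]$.
\item[(B)] $y(t_1,t)>L$ for all $t\in[t_2,b]$.
\item[(C)] Eventually, $R_n(t)\leq\theta n\lambda_*$ for all $t\in[t_1,b]$.
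\end{enumerate}

We call a state \emph{regular} if $\ell_n\leq L$ and $\min_jX_n(j)<h_n$. Regularity restricts the dispatching decisions as follows.
\begin{enumerate}
\item[($*$)] A task that finds a regular state joins a pool with fewer than $H$ tasks. If it also finds $D_n>0$, then it joins a pool with fewer than $L$ tasks.
\end{enumerate}
Indeed, the task joins a pool with fewer than $h_n\leq H$ tasks. For the second claim, either $\ell_n<L$ and hence $h_n\leq L$, or $\ell_n=L$ and the pools with fewer than $L$ tasks have priority.

\begin{lemma}\label{lem:regular}
Eventually, the state is regular throughout $[t_1,b]$.
\end{lemma}

\begin{proof}
By (A) and Lemma \ref{lem:lln}, there is $\delta>0$ such that eventually $N_n\leq(1-\delta)nH$ on $[t_0,b]$. This suffices for the basic scheme, where $\ell_n\leq N_n/n<h_n$.

For the refined scheme, take $n>B$ so large that $1-\delta<\alpha_n<1-1/n$. The number of arrivals in $(t_0,t_1]$ is at least $Y_n(t_0,t_1)$, which tends to infinity almost surely since $y(t_0,t_1)>0$.

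We first bound the threshold. It can only rise to a value $i$ if at least $n-1$ pools have $i$ or more tasks. Therefore $\ell_n(t_0)\leq\max\{B,\sup_{[0,T]}N_n/(n-1)\}$, which is almost surely bounded in $n$. On $[t_0,b]$ we have
\[
q_n(H)\leq\frac{N_n}{nH}<\alpha_n<1-\frac1n.
\]
So no arrival in $(t_0,b]$ raises the threshold to $H$ or more, and each one that finds $\ell_n\geq H$ lowers it. Hence eventually $\ell_n\leq L$ on $[t_1,b]$.

Next we show that the inequality $\min_jX_n(j)<h_n$ persists once it holds. Departures preserve it, and at an arrival there are three cases.
\begin{itemize}
\item If the threshold rises, then $h_n$ grows by $\Delta$ and the minimum by at most one.
\item If the threshold falls, then at least $n(1-\alpha_n)>1$ pools were below the old threshold, which is the new $h_n$. One of them remains below it.
\item If the threshold stays, then either some pool had fewer than $\ell_n$ tasks or two pools had fewer than $h_n$ tasks. Either way, some pool still has fewer than $h_n$ tasks.
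\end{itemize}
Suppose that the inequality fails right after the first $B$ arrivals in $[0,T]$. Then it failed before each of them, so each raised the threshold and now $h_n>B$. But one of the $n>B$ pools has received no task and holds at most $B$ tasks, a contradiction. Eventually these $B$ arrivals occur by time $t_1$, which completes the proof.
\end{proof}

The next lemma is the pigeonhole argument.

\begin{lemma}\label{lem:count}
If every task arriving in $(s,t]$ joins a pool with fewer than $i$ tasks, then
\[
Y_n(s,t)\leq ni\quad\text{and}\quad\sum_{j=1}^n[X_n(t,j)-i]^+\leq N_n(t)-Y_n(s,t).
\]
\end{lemma}

\begin{proof}
Call a task new if it arrived in $(s,t]$, and old otherwise. A pool that receives new tasks has at most $i$ tasks right after receiving the last one. So at time $t$ each pool holds at most $i$ new tasks, and its excess over $i$ is at most its number of old tasks. Now sum over the pools.
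\end{proof}

Let $\xi_n$ be the first time in $[t_1,b]$ at which $D_n=0$, with $\xi_n:=\infty$ if there is none. We now show that the deficit stays small after this time.

\begin{lemma}\label{lem:drift}
Eventually, $D_n(t)<K\log n$ whenever $\xi_n\leq t\leq b$.
\end{lemma}

\begin{proof}
On the event $\{\xi_n\leq b\}$, let $\tau_n$ be the first time in $[\xi_n,b]$ at which $D_n\geq K\log n$, or $R_n>\theta n\lambda_*$, or the state is not regular. Set $\tau_n:=b$ if there is no such time.

Consider the drift of $\theta^{-D_n}$ at a time $t\in[\xi_n,\tau_n)$. If $D_n>0$, then every arrival lowers the deficit by ($*$), so the drift is
\[
\theta^{-D_n}\left[(\theta^{-1}-1)R_n-(1-\theta)n\lambda(t)\right]=(1-\theta)\theta^{-D_n}\left[\frac{R_n}{\theta}-n\lambda(t)\right]\leq0.
\]
If $D_n=0$, then the drift is $(\theta^{-1}-1)R_n\leq n\lambda_*$. For fixed $n$, the deficit and its jump rates are bounded, so $\theta^{-D_n}$ minus the integral of its drift is a martingale (Dynkin's formula). Optional stopping between $\xi_n$ and $\tau_n$ gives
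\[
\mathbb{E}\left[\theta^{-D_n(\tau_n)};\ \xi_n\leq b\right]\leq1+n\lambda_*T.
\]
Since $\theta^{-K\log n}=n^3$, Markov's inequality yields
\[
\mathbb{P}\left(\xi_n\leq b,\ D_n(\tau_n)\geq K\log n\right)\leq\frac{1+n\lambda_*T}{n^3}.
\]
By the Borel--Cantelli lemma, eventually this event does not occur. By (C) and Lemma \ref{lem:regular}, eventually the other two stopping conditions are never met on $[t_1,b]$. In that case $D_n$ cannot reach $K\log n$ on $[\xi_n,b]$, since $\tau_n$ would be the first time that it does.
\end{proof}

These lemmas combine to give the three conclusions that we need.

\begin{proposition}\label{prop:main}
Under (A), (B) and (C), eventually $\ell_n=L$ and $D_n<K\log n$ throughout $[t_2,b]$. Moreover, almost surely,
\[
\limsup_{n\to\infty}\sup_{t\in[t_2,b]}\sum_{i>H}q_n(t,i)\e^{\eta(t-t_2)}\leq u(t_2).
\]
\end{proposition}

\begin{proof}
Take $n$ so large that the conclusions of Lemmas \ref{lem:regular} and \ref{lem:drift} hold. By (B) and Lemma \ref{lem:lln}, we may also assume that
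\begin{equation}\label{eq:many}
N_n(t)\geq Y_n(t_1,t)>nL\quad\text{for all }t\in[t_2,b].
\end{equation}
If the deficit were positive throughout $[t_1,t_2]$, then ($*$) and Lemma \ref{lem:count} would give $Y_n(t_1,t_2)\leq nL$. Hence $\xi_n\leq t_2$, and the bound on $D_n$ follows from Lemma \ref{lem:drift}.

Regularity gives $\ell_n\leq L$ on $[t_1,b]$. For the basic scheme, \eqref{eq:many} gives the reverse inequality on $[t_2,b]$. For the refined scheme, note that $L\leq\min_jX_n(\xi_n,j)<h_n(\xi_n)$, so $\ell_n(\xi_n)=L$. The threshold can only fall from $L$ when at least $n(1-\alpha_n)$ pools have fewer than $L$ tasks, which forces $D_n\geq n(1-\alpha_n)$. For large $n$, this is impossible on $[\xi_n,b]$ by \eqref{eq:alpha} and Lemma \ref{lem:drift}.

Finally, ($*$) allows us to apply Lemma \ref{lem:count} with $s=t_2$ and $i=H$. For $t\in[t_2,b]$, we get
\[
\sum_{i>H}q_n(t,i)=\frac1n\sum_{j=1}^n[X_n(t,j)-H]^+\leq\frac{N_n(t)-Y_n(t_2,t)}{n}.
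\]
By Lemma \ref{lem:lln}, the right-hand side converges uniformly to $u(t)-y(t_2,t)$, which is at most $u(t_2)\e^{-\eta(t-t_2)}$ by \eqref{eq:old}. Multiplying by the bounded factor $\e^{\eta(t-t_2)}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Write $\sigma=\sigma_1+\sigma_2+3\varepsilon$ with $\varepsilon>0$, and set
\[
L:=m\Delta,\qquad t_0:=a+\sigma_1+\varepsilon,\qquad t_1:=t_0+\varepsilon,\qquad t_2:=a+\sigma=t_1+\sigma_2+\varepsilon.
\]
Choose $\theta\in(0,1)$ with $L\leq\theta\rmin$. We have $\lambda_*\geq\mu\rmin>0$, and the definitions of $\sigma_1$ and $\sigma_2$ give
\begin{align*}
u(t)&\leq\rmax+[u(a)-\rmax]\e^{-\mu(t-a)}<H&&\text{for }t\in[t_0,b],\\
y(t_1,t)&\geq\rmin\left[1-\e^{-\mu(t-t_1)}\right]>L&&\text{for }t\in[t_2,b].
\end{align*}
Thus (A) and (B) hold. The pools with at most $L$ tasks hold at most $nL$ tasks in total, so $R_n\leq\mu nL\leq\theta n\lambda_*$ and (C) holds as well. Since $\eta=\mu$, the theorem follows from Proposition \ref{prop:main}.
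\end{proof}

\section{Coxian service times}
\label{sec:coxian}

We again check the conditions of Proposition \ref{prop:main}, and only (C) needs a new argument. Close to equilibrium the total departure rate is about $n\lambda$. Roughly $n(\rho-L)$ tasks or more sit in pools with more than $L$ tasks, so a fixed share of the departures does not affect the deficit.

\begin{proof}[Proof of Theorem \ref{thm:cox}]
Let $L:=\lfloor\rho\rfloor_\Delta$, so that $L<\rho<H$. Since $\lambda$ is constant, $u^k$ and $y$ are defined at all times and do not depend on $T$. Split the departure rate of a task in phase $k$ as $\eta+(\eta_k-\eta)$, where both terms are non-negative. At most $nL$ tasks contribute to $R_n$, hence
\[
\frac{R_n(t)}{n}\leq\eta L+\sum_{k=1}^r(\eta_k-\eta)\frac{N_n^k(t)}{n}.
\]
By Lemma \ref{lem:lln}, the right-hand side converges almost surely and uniformly on $[0,T]$ to the continuous function $\beta(t):=\eta L+\sum_k(\eta_k-\eta)u^k(t)$.

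Let $w_k:=\int_0^\infty P_{1k}(x)\,dx$ be the mean time that a task spends in phase $k$, so that $\sum_kw_k=1/\mu$. We also have $\sum_k\eta_kw_k=1$, because $\eta_kw_k$ is the probability of leaving from phase $k$. As $t\to\infty$ we have $u^k(t)\to\lambda w_k$, and therefore
\[
u(t)\to\rho<H\quad\text{and}\quad\beta(t)\to\lambda-\eta(\rho-L)<\lambda.
\]
Choose $\theta\in(0,1)$ and $t_0\geq0$ such that $u<H$ and $\beta<\theta\lambda$ on $[t_0,\infty)$, and let $t_1:=t_0+1$. Since $y(t_1,t)\to\rho>L$, there is $t_2>t_1$ such that $y(t_1,t)>L$ for all $t\geq t_2$. None of these choices depends on $T$. If $T\geq t_2$, then (A), (B) and (C) hold with $b=T$ and $\lambda_*=\lambda$. Proposition \ref{prop:main} now gives the theorem with $\sigma:=t_2$ and $c:=u(t_2)$.
\end{proof}

\end{document}
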